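# Orthogonal Polynomials for Potentials of Two Variables with a Positive Density of External Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christoffel's construction in the complex plane expresses the orthogonal polynomials with $L$ external sources by determinants of size $L$. We find the asymptotics of these polynomials and of their norms when $L$ is proportional to the degree and the sources are spread across the boundary of the droplet. No periodicity is assumed. Near each boundary point the polynomial is determined by the local weight alone, and the norm obeys a Szegő formula with a local integrand. For a lattice of sources the limit is given in closed form.

## 1. Introduction

Products of characteristic polynomials in complex matrix models lead to orthogonal polynomials for a weight which contains external sources. Akemann and Vernizzi [1] and Bergère [2] expressed these polynomials and their norms by determinants. Sources in the denominator were added in [3].

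At large degree, results are known in two situations. In the first, the number of distinct sources is fixed: see [4, 5] for the Gaussian polynomials and [6, 7] for moments in general potentials. In the second, the number of sources grows, but they are gathered in holes far from the outer boundary of the droplet [8]. Without sources, Hedenmalm and Wennman [9] obtained a complete expansion for analytic potentials, and Hübner [10] treats fixed weights of finite smoothness. The bulk of a plasma in a periodic background was solved in [11].

We know of no result for a positive density of sources at the boundary, which is where the polynomial is concentrated. The weight then oscillates and vanishes on the microscopic scale. We solve this case to leading order, for every large degree and uniformly over a wide class of configurations.

Sections 1 to 3 contain the statements. Sections 4 to 6 and the appendix contain the proofs, and Sect. 7 discusses their scope.

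Let $p_m$ and $h_m$ be the monic orthogonal polynomials and squared norms for $e^{-nV}d^2z$, and put

$$K_m(z,\xi^*)=\sum_{i=0}^m p_i(z)\,p_i(\xi)^*/h_i .\tag{1}$$

Let $q_n$ and $k_n$ be the same objects, in degree $n$, for the weight $\prod_{j=1}^L|z-\xi_j|^{2a_j}e^{-nV}$. For distinct sources with $a_j=1$, Ref. [2] proves

$$k_n=h_{n+L}\,\frac{\det K_{n+L}(\xi_i,\xi_j^*)}{\det K_{n+L-1}(\xi_i,\xi_j^*)}\tag{2}$$

and a similar formula for $q_n$. To let $L$ grow, we separate the mean distribution $\sigma$ of the sources:

$$\prod_j|z-\xi_j|^{2a_j}e^{-nV}=\omega_n\,e^{-nQ},\qquad Q=V-\int\log|z-\xi|^2d\sigma(\xi).\tag{3}$$

From now on $q_n,k_n$ refer to any weight $\omega_ne^{-nQ}$, and $q_n^0,k_n^0$ to the case $\omega_n=1$.

*The potential.* We assume that $Q$ is continuous, grows at least linearly, and has a regular droplet $S$, in the following sense.

- $S$ is compact and is bounded by a real-analytic Jordan curve $\Gamma$.
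- Near $S$, $Q$ is real-analytic and $b=\partial\bar\partial Q>0$.
- Let $H$ be harmonic outside $S$, equal to $Q$ on $\Gamma$, and equal to $\log|z|^2+H_\infty+o(1)$ at infinity. Then $\nabla H=\nabla Q$ on $\Gamma$, and $Q>H$ outside $S$.

Let $\Phi$ map the exterior of $S$ conformally onto $\{|\Phi|>1\}$, fixing infinity. Both $\Phi$ and $H$ extend across $\Gamma$. We write $\nu(t)$ for the outer normal at $t\in\Gamma$, and $d\varpi=|\Phi'(t)||dt|/2\pi$ for the harmonic measure.

*The sources.* Fix $\kappa\ge1$ and $0<\beta<1$. Let $\mathcal W(\kappa,\beta)$ consist of the measurable functions $w=w_0e^{-v}$ such that, for all $z,z'$,

$$0\le w_0\le\kappa,\qquad \int_{D(z,\kappa)}w_0\ge\frac1\kappa,\qquad |v(z)-v(z')|\le\kappa|z-z'|^\beta .\tag{4}$$

Here $D(z,r)$ is a disc. Note that $w$ determines $v$ up to a bounded function. We call $\omega_n$ *admissible* if $\omega_n(\cdot/\sqrt n)\in\mathcal W(\kappa,\beta)$. Part 1 of the appendix shows that the following sources, alone or superposed, are admissible for a suitable $\kappa$.

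- **(I)** A bounded number of sources with bounded charges $a_j>0$, placed anywhere, also on $\Gamma$. Here $\sigma=0$.
- **(II)** Let $\sigma$ have compact support and bounded density. Cut it into pieces $\sigma_j$ of diameter $O(n^{-1/2})$, so that each disc of radius $n^{-1/2}$ meets a bounded number of them. Put the charge $a_j=n\sigma_j(\mathbb C)$ at the centre of mass of $\sigma_j$.

When all $a_j=1$, case (II) is the problem (2) with $L=n\sigma(\mathbb C)$.

*The local problem.* Write $\zeta=x+iy$. An *edge mode* of $w\in\mathcal W(\kappa,\beta)$ is an entire function $\psi$ for which there exist a continuous function $C$ and a constant $M$ with

$$\bar\partial C=\psi^*\,w\,e^{-2y^2},\tag{5}$$

$$\begin{aligned}|\psi|^2e^{-v}+|C|^2e^{v}&\le Me^{My^\beta}&&(y\ge0),\\ |\psi|^2e^{-v-2y^2}+|C|^2e^{v+2y^2}&\le M(1+|y|)^{-6}&&(y\le0).\end{aligned}\tag{6}$$

It is *normalized* if

$$\lim_{R\to\infty}\frac1{2R}\int_{|x|<R}|\psi|^2we^{-2y^2}d^2\zeta=\sqrt{\pi/2}.\tag{7}$$

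For $w=1$, the function $\psi=1$ is a normalized edge mode. At $t\in\Gamma$ we use the coordinate $\zeta$ and the local weight defined by

$$z=t+\frac{\alpha(t)\zeta}{\sqrt n},\qquad \alpha=-\frac{i\nu}{\sqrt b},\qquad w_{n,t}(\zeta)=\omega_n(z).\tag{8}$$

The local weights belong to a fixed class $\mathcal W(\kappa',\beta)$.

**Theorem 1.** *(a) Every $w\in\mathcal W(\kappa,\beta)$ has a normalized edge mode $\psi_w$. It is unique up to a constant phase.*

*(b) There is $M=M(Q,\kappa,\beta)$ such that, for all large $n$ and all admissible $\omega_n$,*

$$\frac{|q_n|^2}{k_n}\,\omega_ne^{-nQ}\le\frac{M\sqrt n}{(1+\sqrt n\,\mathrm{dist}(z,\Gamma))^{6}},\tag{9}$$

*and all zeros of $q_n$ lie within $M/\sqrt n$ of $S$.*

*(c) Let $t\in\Gamma$, and multiply $\omega_n$ by a constant so that $v(\sqrt n\,t)=0$. Then, for a suitable choice of the phase,*

$$\frac{q_n(z)}{\sqrt{k_n}}=\frac{q_n^0(z)}{\sqrt{k_n^0}}\Big(\psi_{w_{n,t}}(\zeta)+o(1)\Big).\tag{10}$$

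*The error is uniform in $t$, in admissible $\omega_n$, and in bounded $\zeta$.*

## 2. The Norms and the Szegő Function

For a fixed number $s$ define

$$\mathcal L_n(t)=-\log\big|\psi_{w_{n,t}}(i\ell(t))\big|^2,\qquad \ell(t)=\frac{s\sqrt{b(t)}}{|\Phi'(t)|}.\tag{11}$$

**Theorem 2.** *Let $s\ge s_0(Q,\kappa,\beta)$. Uniformly in admissible $\omega_n$,*

$$\log\frac{k_n}{k_n^0}=\int_\Gamma\mathcal L_n\,d\varpi+o(1),\tag{12}$$

$$\log\frac{q_n(z)}{q_n^0(z)}=\int_\Gamma\frac{\Phi(t)}{\Phi(t)-\Phi(z)}\,\mathcal L_n(t)\,d\varpi(t)+o(1),\tag{13}$$

*the second formula holding uniformly at a positive distance from $S$.*

The reference quantities are known from [9]. In particular

$$k_n^0\sim\sqrt{2\pi^3/n}\ \exp\Big(-nH_\infty-\int_\Gamma\log\big(\sqrt b\,|\Phi'|\big)d\varpi\Big).\tag{14}$$

Thus (12) evaluates the right-hand side of (2), with $L$ of order $n$, up to a factor $1+o(1)$.

We shall see that $\psi_w$ depends continuously on $w$ for weak convergence on compact sets. Hence $\mathcal L_n(t)$ is determined, to any fixed accuracy, by the weight within a bounded multiple of $n^{-1/2}$ from $t$. Where the local weight is nearly constant, $\mathcal L_n=\log\omega_n+o(1)$, and (12), (13) take Szegő's classical form.

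## 3. Lattices of Sources

Let $w\ge0$ be bounded, periodic for a lattice $\Lambda$, and not almost everywhere zero. Denote the mean over a cell by $\langle\cdot\rangle$. Let $T$ be the Toeplitz operator with symbol $w$ on the entire functions in $L^2(e^{-b|z|^2}d^2z)$. It is bounded and, by (A2), invertible. With the unit coherent states $e_a(z)=\sqrt{b/\pi}\,e^{ba^*z-b|a|^2/2}$, its Fuglede–Kadison determinant is defined by

$$\log\mathcal D(b)=\big\langle a\mapsto(e_a,(\log T)e_a)\big\rangle .\tag{15}$$

**Theorem 3.** *Let $\omega_n$ be admissible. Suppose that $\omega_n(z)-w(\sqrt n\,z+z_n)\to0$ uniformly near $\Gamma$, for some shifts $z_n$. Then (12) and (13) hold with $\mathcal L_n(t)$ replaced by $\log\mathcal D(b(t))$. In particular*

$$\frac{k_n}{k_n^0}\longrightarrow\exp\int_\Gamma\log\mathcal D(b(t))\,d\varpi(t).\tag{16}$$

The limit does not depend on the angle between the boundary and the lattice.

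Now put unit sources on $\Lambda=\lambda_0(\mathbb Z+\tau\mathbb Z)$, and let $\theta$ be $\pi$ divided by the area of a cell. Let $w_\Lambda$ be the periodic function with $\partial\bar\partial\log w_\Lambda=\pi\sum_{\lambda}\delta_\lambda-\theta$ and $\langle\log w_\Lambda\rangle=0$. Classically,

$$w_\Lambda(\lambda_0u)=\Big|\frac{\vartheta_1(\pi u|\tau)}{\eta(\tau)}\Big|^2e^{-2\pi(\mathrm{Im}\,u)^2/\mathrm{Im}\,\tau},\qquad \langle w_\Lambda\rangle=\frac1{\sqrt{2\,\mathrm{Im}\,\tau}\,|\eta(\tau)|^2}.\tag{17}$$

With $B=b+\theta$, the infinite analogue of the matrix in (2) is

$$G_{\lambda\mu}=e^{B\lambda\mu^*-B|\lambda|^2/2-B|\mu|^2/2}\quad(\lambda,\mu\in\Lambda),\qquad \mathrm{Det}\,G=\exp\big((\log G)_{00}\big).\tag{18}$$

**Theorem 4.** *For $w=w_\Lambda$ and every $b>0$,*

$$\mathcal D(b)=\sqrt{b/B}\ \Big(\sqrt{B/\theta}\ \langle w_\Lambda\rangle\ \mathrm{Det}\,G\Big)^{\theta/b}.\tag{19}$$

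Take a square lattice and $B=2m\theta$ with $m$ a positive integer. Then $G$ is a convolution, and its symbol is a product of two functions $\vartheta_3$ of nome $e^{-\pi m}$. Jacobi's triple product gives $\mathrm{Det}\,G=\prod_{j\ge1}(1-e^{-2\pi mj})^2$. For $m=1$ we find $\mathcal D=e^{\pi/6}/\sqrt2$. Here are two consequences.

First, let $\sigma_W$ be the Weierstrass function of $\mathbb Z+i\mathbb Z$, so that $|\sigma_W|^2e^{-\pi|z|^2}=4\pi\,\Gamma(1/4)^{-4}w_\Lambda$. For the fixed weight $|\sigma_W(z)|^2e^{-2\pi|z|^2}$ we obtain

$$k_n\sim\frac{2\sqrt2\,\pi\,e^{\pi/6}}{\Gamma(1/4)^4}\ \frac{n!}{\pi^n}.\tag{20}$$

Second, in case (II) let $\sigma=(\theta/\pi)\,d^2z$ on a square whose interior contains $\Gamma$. Suppose that it is cut into $L$ equal squares of mass $1/n$. Then Theorem 3 applies with $w=e^{-\pi/6}w_\Lambda$ (appendix, part 1). If $\partial\bar\partial V=2\theta$ on $\Gamma$, it gives

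$$h_{n+L}\,\frac{\det K_{n+L}(\xi_i,\xi_j^*)}{\det K_{n+L-1}(\xi_i,\xi_j^*)}\sim\frac{k_n^0}{\sqrt2}.\tag{21}$$

## 4. The Polynomials $q_n$ and their Cauchy Transforms

In this section $n$ is large, and the positive constants $c,M$ depend only on $Q,\kappa,\beta$. We replace $z$ by $z/\sqrt n$. The droplet becomes $S_n=\sqrt n\,S$, and $d=d(z)$ denotes the distance to its boundary. The measure becomes

$$d\mu=w_0e^{-\phi}d^2z,\qquad \phi=nQ(z/\sqrt n)+v .$$

**1°) A subharmonic comparison function.** We convolve $v$ with a smooth bump of radius $R$. This changes $v$ by a bounded function, which we absorb in $w_0$, enlarging $\kappa$. It gives $|\nabla v|\le MR^{\beta-1}$ and $|\Delta v|\le MR^{\beta-2}$.

The function $X=\sqrt n\,(|\Phi(z/\sqrt n)|-1)$ is comparable to the signed distance to $\partial S_n$. Let $v_1$ be the bounded harmonic function in $\{X>-3R\}$ with boundary values $v$. Poisson's formula in the variable $\sqrt n\,\Phi$ gives

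$$|v_1-v|\le M(X+3R)^\beta,\qquad|\nabla v_1|\le M(X+3R)^{\beta-1},$$

with $M$ independent of $R$.

Let $\chi$ be smooth, equal to $0$ below $-2$ and to $1$ above $-1$. Put $\tilde v=v+\chi(X/R)(v_1-v)$, and $\tilde v=v$ deeper inside. Then $\tilde v$ is harmonic outside $S_n$, and $|\Delta\tilde v|\le MR^{\beta-2}$. We fix $R$ large, so that $|\tilde v-v|\le M(1+d)^\beta$.

Let $\check Q$ equal $Q$ on $S$ and $H$ outside, and set $\check\phi=n\check Q(z/\sqrt n)+\tilde v$. This function is locally $C^{1,1}$, and $\check\phi-n\log|z|^2$ is bounded at infinity. Outside $S$ we have $Q-H\ge c\min(\mathrm{dist}^2,\mathrm{dist})$. Therefore

$$\begin{aligned}&c\le\partial\bar\partial\check\phi\le M,&&|\phi-\check\phi|\le M&&\text{on }S_n,\\ &\partial\bar\partial\check\phi=0,&&\phi-\check\phi\ge cd-M&&\text{outside }S_n.\end{aligned}\tag{22}$$

**2°) Decay away from the boundary.** Let $P$ be the orthonormal polynomial of degree $n$ for $\mu$. Following [12, 13], we introduce

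$$C(z)=\frac1\pi\int\frac{P(\xi)^*}{z-\xi}\,d\mu(\xi),\qquad U(z)=\int\log|z-\xi|^2\,|P(\xi)|^2d\mu(\xi).\tag{23}$$

Difference quotients of $P$ and of $z^n$ have degree less than $n$, so they are orthogonal to $P$. Hence

$$\bar\partial C=P^*w_0e^{-\phi},\qquad \partial U=\pi PC,\qquad C=O(z^{-n-1}).\tag{24}$$

Put $f=|P|e^{-\phi/2}$, $g=|C|e^{\check\phi/2}$ and $A=\max_{S_n}f^2$. The maximum principle outside $S_n$ gives

$$|P|^2\le MAe^{\check\phi},\qquad f^2\le MAe^{-cd}\ \text{ outside }S_n.\tag{25}$$

Fix a smooth positive function $\rho$ equal to $|z|^{-8}$ for $|z|\ge1$. Let $r\ge8\kappa$ be large, and let $a\in S_n$ satisfy $d(a)\ge r$. Put

$$\rho_a(z)=\rho((z-a)/r),\qquad I=\int f^2\rho_a .$$

Then $|\nabla\log\rho_a|\le M/r$. Moreover $\Delta\log\rho_a$ is $O(r^{-2})$ and is supported in $S_n$. Carleman's inequality (A1), with $\varphi=\check\phi+\log\rho_a$, gives

$$\int_{S_n}g^2\rho_a\le MI.\tag{26}$$

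Let $\chi_a$ be a cut-off equal to $1$ on $D(a,d(a)/2)$ and supported in $D(a,d(a))$, with $|\nabla\chi_a|\le M/r$. By (24), an integration by parts and (26),

$$\int\chi_a\rho_af^2w_0=-\int PC\,\bar\partial(\chi_a\rho_a)\le\frac Mr\int_{S_n}fg\,\rho_a\le\frac MrI.\tag{27}$$

We multiply the inequality (A2) by $\rho_a(z)$ and integrate over $z\in D(a,d(a)/4)$. Since $\rho_a$ varies by a bounded factor on discs of radius $2\kappa$, (27) yields

$$\int_{D(a,d(a)/8)}f^2\rho_a\le(M\epsilon+M_\epsilon/r)\,I .$$

So far the constants are independent of $r$. We fix $\epsilon$ and then $r$ so that the right side is at most $I/2$. Since $f^2\le MA$ everywhere,

$$I\le2\int_{|z-a|>d(a)/8}f^2\rho_a\le MA\,d(a)^{-6}.$$

By (26) and (A3), both $f(a)^2$ and $g(a)^2$ are at most $MA\,d(a)^{-6}$.

For the other points we apply (A1) with $\varphi=\check\phi+\log\rho_a+\log(1+|z-a|^2)$. It gives

$$\int g^2\rho_a\,(1+|z-a|^2)^{-1}\le MA .$$

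Every point $z$ not yet treated lies within $d(z)+r$ of an allowed centre $a$. Using (A3) again, we obtain altogether

$$f^2\le\frac{MA}{(1+d)^{6}}\ \text{ on }\mathbb C,\qquad g^2\le\frac{MA}{(1+d)^{6}}\ \text{ on }S_n,\qquad g^2\le MA(1+d)^{10}\ \text{ on }\mathbb C.\tag{28}$$

**3°) The potential $U$.** Let $\gamma_n=\log|\Phi(z/\sqrt n)|^2$ outside $S_n$ and $\gamma_n=0$ on $S_n$. We claim that, for some constant $U_0$,

$$|U-U_0-\gamma_n|\le MA\quad\text{on }\mathbb C.\tag{29}$$

On $S_n$, (24) and (28) give $|\nabla U|\le MA(1+d)^{-6}$. We integrate along a normal down to depth $c\sqrt n$, and then along a path of length $O(\sqrt n)$ at that depth or more. This proves (29) on $S_n$.

Outside $S_n$, the function $U-\gamma_n$ is bounded at infinity, and $0\le\Delta U\le MA(1+d)^{-6}$. In the variable $\sqrt n\,\Phi$ this majorant is comparable to a radial one. Its Green potential is at most

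$$MA\int_0^\infty\frac X{\sqrt n}\,(\sqrt n+X)(1+X)^{-6}dX\le MA .$$

The maximum principle completes the proof of (29).

**4°) The size of $A$.** We now prove

$$A\le M/\sqrt n.\tag{30}$$

Suppose instead that $A\sqrt n\to\infty$ along a sequence of degrees and weights. Choose $z_n\in S_n$ with $f(z_n)^2=A$. By (28), $d(z_n)$ is bounded.

Since $\gamma_n\le Md/\sqrt n$, (29) shows that the subharmonic functions $(U(z_n+\cdot)-U_0)/A$ are bounded by $M+o(1)$ on each compact set. A subsequence converges in $L^1_{\rm loc}$ to a bounded subharmonic function on $\mathbb C$, which must be constant. The Laplacians therefore tend to zero, that is, $A^{-1}\int_{D(z_n,\kappa)}f^2w_0\to0$. By (A2) and (A3), $f(z_n)^2/A\to0$, which is a contradiction.

Equations (28) and (30) give (9).

To locate the zeros, take $z$ outside $S_n$ with $d\ge1$. The interior gradient estimate on $D(z,d/2)$, with (28) to (30), gives

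$$|\nabla(U-\gamma_n)|\le\frac M{d\sqrt n},\qquad\text{whereas}\qquad|\nabla\gamma_n|\ge\frac c{\sqrt n+d}.$$

Hence $\pi PC=\partial U\ne0$ when $d$ exceeds a fixed constant. This proves Theorem 1(b).

## 5. The Edge Modes

The argument combines compactness with a Liouville theorem, a scheme familiar from homogenization [14].

**1°) Uniqueness.** The edge modes of $w$ form a vector space. Let $\psi_1,\psi_2$ be two of them, with functions $C_1,C_2$. Put $m_{jk}=\psi_j\psi_k^*we^{-2y^2}$, so that $|m_{jk}|\le M(1+|y|)^{-6}$.

By (5), $\bar\partial(\psi_jC_k)=m_{jk}=\partial(\psi_kC_j)^*$. So there is a $C^1$ function $u_{jk}$ with

$$4\,\partial u_{jk}=\psi_jC_k,\qquad4\,\bar\partial u_{jk}=(\psi_kC_j)^*,\qquad\Delta u_{jk}=m_{jk}.\tag{31}$$

For $y\le0$ we have $|\nabla u_{jk}|\le M(1+|y|)^{-6}$. Thus $u_{jk}$ has a limit independent of $x$ as $y\to-\infty$, and it is bounded in the lower half-plane. For $y\ge0$, (6) then gives $|u_{jk}|\le Me^{My^\beta}$.

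In the upper half-plane we remove from $u_{jk}$ the Green potential of $m_{jk}$ and the Poisson integral of the boundary values. Both are bounded. The remainder $h$ is harmonic and vanishes on the real axis, so it extends by reflection.

The functions $\partial h$ and $(\bar\partial h)^*$ are entire, of order at most $\beta<1$, and bounded on the real axis. By the Phragmén–Lindelöf theorem they are constant. Hence, with $y_+=\max(y,0)$,

$$u_{jk}=J_{jk}\,y_++O(1).\tag{32}$$

Test $\Delta u_{jk}$ against $\chi_1(x/R)\chi_2(y/R)$, where $\chi_1,\chi_2$ are test functions and $\chi_2=1$ near $0$. By (32) the result is $J_{jk}R\int\chi_1+O(1)$. Letting $\chi_1$ approximate an indicator function, we get

$$J_{jk}=\lim_{R\to\infty}\frac1{2R}\int_{|x|<R}m_{jk}\,d^2\zeta.\tag{33}$$

So $J$ is a nonnegative Hermitian form on the edge modes. It is definite. Indeed, if $J_{11}=0$, then $u_{11}$ is bounded and subharmonic, hence constant, and $\psi_1=0$.

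On the other hand, the gradient estimate on discs of radius $y/2$, applied to (32), shows that $\psi_jC_k\to-2iJ_{jk}$ as $y\to+\infty$. The identity

$$(\psi_1C_1)(\psi_2C_2)=(\psi_1C_2)(\psi_2C_1)$$

then gives $J_{11}J_{22}=J_{12}J_{21}$. Since $J$ is definite, $\psi_1$ and $\psi_2$ are linearly dependent.

**2°) Limits of the polynomials.** Take any sequence of degrees, admissible weights and points $t\in\Gamma$, with $v(\sqrt n\,t)=0$. Along a subsequence, the functions $v$ converge locally uniformly in the variable $\zeta$, and the functions $w_0$ converge weak-$*$. Call $w$ the limit of $w_{n,t}$.

In the variable of Sect. 4 we have $z=\sqrt n\,t+\alpha\zeta$. Let $E$ be holomorphic near this point with $|E|^2=e^{nH(z/\sqrt n)}$. Put

$$\lambda^2=|\Phi'(t)|\sqrt{\frac{b(t)}{2\pi^3n}},\quad\ \psi_n=\frac P{\lambda E},\quad\ \tilde C_n=\frac{CE}{\lambda\alpha^*},\quad\ u_n=\frac{b(t)(U-U_0)}{4\pi\lambda^2}.\tag{34}$$

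In the variable $\zeta$,

$$\bar\partial\tilde C_n=\psi_n^*\,w_{n,t}\,e^{-n(Q-H)},\qquad\Delta u_n=|\psi_n|^2w_{n,t}\,e^{-n(Q-H)} .$$

Also $n(Q-H)\to2y^2$ locally uniformly.

By (25), (28) and (30), $\psi_n$ and $\tilde C_n$ are locally bounded. As $\bar\partial\tilde C_n$ is locally bounded too, a subsequence of both converges locally uniformly. The limits satisfy (5). They also satisfy (6), by the same three estimates and the bound $|\tilde v-v|\le M(1+d)^\beta$.

Finally, $\gamma_n=2|\Phi'(t)|\,y_+/\sqrt{nb(t)}+O(1/n)$ for bounded $\zeta$. So (29) shows that a limit $u$ of $u_n$ satisfies

$$u=\sqrt{\pi/2}\;y_++O(1),\qquad\Delta u=|\psi|^2we^{-2y^2}.\tag{35}$$

The argument for (33) now shows that $\psi=\lim\psi_n$ is a normalized edge mode of $w$.

**3°) Proof of Theorem 1(a) and (c).** Given $w$, we apply 2°) to $Q=|z|^2$, $t=i$ and $\omega_n(z)=w(\sqrt n\,(z-i))$. This produces $\psi_w$ and proves (a). It also shows that the constants in (6) and (35) depend only on the class. By Theorem 1(b) and Hurwitz's theorem, $\psi_w$ has no zeros for $y>y_0$, where $y_0$ depends only on the class.

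Suppose that $w_j\to w$ weak-$*$ on compact sets, within one class and with $v_j(0)$ bounded. The uniform bounds let us pass to the limit in (5), (6) and (35) along subsequences. By uniqueness, $\psi_{w_j}\to\psi_w$ locally uniformly, up to phases. This is the continuity announced in Sect. 2.

Every sequence in 2°) therefore has a subsequence along which $\psi_n$ and $\psi_{w_{n,t}}$ have the same limit, up to a phase. So their difference tends to zero uniformly, for a suitable phase. For $\omega_n=1$ the limit is a constant of modulus one. Taking the quotient proves (10).

**4°) Proof of Theorem 2.** We return to the original variable. For $s$ large, $q_n$ and $q_n^0$ have no zeros in $|\Phi|\ge r_n=1+s/\sqrt n$. Thus $\log(q_n/q_n^0)$ is holomorphic there and vanishes at infinity.

The point where $\Phi=r_n\Phi(t)$ has local coordinate $\zeta=i\ell(t)+o(1)$. By 3°) and the compactness of the class, $|\psi_w(i\ell)|$ is bounded above and below when $v(0)=0$. Hence (10) gives, at that point and uniformly in $t$,

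$$\log|q_n/q_n^0|^2=\log(k_n/k_n^0)-\mathcal L_n(t)+o(1).$$

The mean value property gives (12). Schwarz's formula gives (13), with $r_n\Phi(t)$ in place of $\Phi(t)$.

Both kernels have mean zero. Also $\mathcal L_n(t)=-v(\sqrt n\,t)+O(1)$ has oscillation $O(n^{\beta/2})$. Replacing $r_n$ by $1$ therefore costs $O(n^{(\beta-1)/2})$, which proves (13). The same mean value argument, applied to (34) with $\omega_n=1$, recovers (14).

## 6. Applications to Lattices

**1°) Proof of Theorem 3.** It is enough to treat one large value of $s$. The function

$$F(a,\alpha,\ell)=-\log\big|\psi_{w(a+\alpha\,\cdot)}(i\ell)\big|^2$$

is continuous, and periodic in $a$. By Sect. 5, 3°),

$$\mathcal L_n(t)=F(\sqrt n\,t+z_n,\alpha(t),\ell(t))+o(1).$$

For $p\neq0$, the function $\mathrm{Re}(pt)$ has finitely many stationary points on $\Gamma$. So the integral of $e^{i\sqrt n\,\mathrm{Re}(pt)}$ against a continuous function, over any arc, tends to zero. Approximating $F$ by trigonometric polynomials in $a$, we may replace it in (12) and (13) by its cell mean $\bar F(\alpha,\ell)$.

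It remains to show that $\bar F(\alpha,\ell)=\log\mathcal D(b)$ when $|\alpha|^2=1/b$ and $\ell$ is large. We apply Theorem 2 to $Q=b|z|^2$, with $s=\ell$. By dilation, the threshold $s_0$ is uniform for $b$ in a compact range.

As microscopic weight we take $\tilde w=w$ in a sector $\Sigma$ with vertex $0$, and $\tilde w=1$ elsewhere. It does not depend on $n$. Since $\tilde w\ge\min(w,1)$, its class does not depend on $\Sigma$. The preceding argument gives

$$\log\frac{k_n}{k_n^0}\longrightarrow\int_{\Gamma\cap\Sigma}\bar F(\alpha(t),\ell)\,d\varpi(t).\tag{36}$$

We compute the Cesàro mean of the left side in another way, as in Szegő's first limit theorem. Let $\Pi_N$ project on the polynomials of degree less than $N$. Let $\tilde T$ be the Toeplitz operator of $\tilde w$, and put $Z=\log(\Pi_N\tilde T\Pi_N+1-\Pi_N)$. Then

$$\sum_{n<N}\log\frac{k_n}{k_n^0}=\mathrm{tr}\,Z=\frac b\pi\int(e_a,Ze_a)\,d^2a.\tag{37}$$

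Set $a=\sqrt N\,u$ and $x=b|u|^2$. The integrand is at most $M\|\Pi_Ne_a\|^2$ in modulus. The number $\|\Pi_Ne_a\|^2$ is the probability that a Poisson variable of mean $Nx$ is less than $N$. It is at most $(xe^{1-x})^N$ for $x>1$, and it tends to $1$ for $x<1$.

For $x<1$, conjugate by the magnetic translation which takes $e_a$ to $e_0$. Then $\Pi_N\to1$ strongly, as one sees on coherent states. If $u$ is interior to $\Sigma$, then $\tilde T$ and $T$ have the same strong limits along subsequences. If $u$ is exterior to $\Sigma$, then $\tilde T\to1$.

All these operators are uniformly bounded above and below, so their logarithms converge strongly as well. By dominated convergence and periodicity,

$$N^{-1}\mathrm{tr}\,Z\to\varpi(\Gamma\cap\Sigma)\log\mathcal D(b).$$

We compare with (36) and shrink the sector to a ray. This gives $\bar F=\log\mathcal D(b)$.

**2°) Proof of Theorem 4.** We use the analogue on a torus of the formula of [1, 2] for products of characteristic polynomials. Let $Y=\mathbb C/m\Lambda$, $L=m^2$ and $W=w_{m\Lambda}$.

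Consider a line bundle on $Y$ of degree $N$ and constant curvature. Its sections lift to entire functions with weight $e^{-b_m|z|^2}$, where $b_m=\theta N/L$. For an orthonormal basis $s_j$, the theta determinant identity (appendix, part 3) reads, in pointwise norms,

$$|\det s_j(z_i)|^2=c_N\,W\Big(\sum_iz_i-a\Big)\prod_{i<j}W(z_i-z_j),\qquad c_N=\Big(\frac{\sqrt N}{|Y|\langle w_\Lambda\rangle}\Big)^N.\tag{38}$$

The point $a\in Y$ labels the bundle.

Let $\xi_1,\dots,\xi_L$ represent $\Lambda/m\Lambda$. Then $\prod_jW(z-\xi_j)=w_\Lambda(z)$, because the two logarithms have the same Laplacian and the same mean. Since $W(z)=w_\Lambda(z/m)$, letting $z\to\xi_i$ gives $\prod_{i<j}W(\xi_i-\xi_j)=L^{L/2}$.

Let $T_Y$ be the Toeplitz matrix of $w_\Lambda$ on these sections. Then

$$N!\det T_Y=\int_{Y^N}|\det s_j(z_i)|^2\prod_iw_\Lambda(z_i).$$

Apply (38) also to the $N+L$ points $(z_i,\xi_j)$, for the bundle labelled by $a+\sum\xi_j$. Integration over the $z_i$ produces the determinant of its reproducing kernel at the points $\xi_j$. Write this kernel matrix as $\frac{N+L}{|Y|}G_Y$. We obtain

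$$\det T_Y=\Big(\frac N{N+L}\Big)^{N/2}\Big(\frac{N+L}L\Big)^{L/2}\langle w_\Lambda\rangle^L\det G_Y.\tag{39}$$

Now let $m\to\infty$ with $b_m\to b$. The kernels on $Y$ are sums of magnetic translates of the Gaussian kernels of the plane. By their Gaussian decay, for each fixed $j$,

$$N^{-1}\mathrm{tr}\,T_Y^j\to\big\langle a\mapsto(e_a,T^je_a)\big\rangle,\qquad L^{-1}\mathrm{tr}\,G_Y^j\to(G^j)_{00}.\tag{40}$$

To pass to logarithms, we check that all spectra lie in a fixed compact subset of $(0,\infty)$. For $T_Y$ this follows by integrating (A2) over $Y$. For $G$ and $G_Y$, the upper bound is Schur's test.

For the lower bound, each $\lambda\in\Lambda$ carries an entire function $\varphi_\lambda$ with

$$|\varphi_\lambda(z)|^2e^{-B|z|^2}=\mathrm{const}\cdot w_\Lambda(z)\,|z-\lambda|^{-2}e^{-b|z-\lambda|^2},$$

the constant being chosen to give the value $1$ at $\lambda$. It vanishes at the other lattice points. These functions, and on $Y$ their magnetic periodizations with $b_m$ in place of $b$, provide a uniformly bounded right inverse of the evaluation map at the sources. Hence $G\ge c$ and $G_Y\ge c$.

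By polynomial approximation, (40) extends to the logarithm. The $N$-th root of (39) then converges to (19).

## 7. Discussion

The restriction $\beta<1$ in (4) is sharp. Take $Q=|z|^2$ and the two microscopic weights $e^{|z|}$ and $e^{\mathrm{Im}\,z}$, for which $v$ is Lipschitz. Near $z=i\sqrt n$ both converge, up to a constant factor, to the local weight $e^y$. Their polynomials are $z^n$ and $(z-i/2)^n$. The squared modulus of the ratio is asymptotically proportional to $e^y$, so it is not constant. At $\beta=1$ the local weight therefore no longer determines the local polynomial.

Smearing the sources does not give the correct constant. Szegő's geometric mean would predict the value $1$ for $w_\Lambda$, whereas the square lattice with $b=\theta$ gives $e^{\pi/6}/\sqrt2$. Still, by (9), no admissible arrangement, random or not, can concentrate the polynomial on a short part of the boundary.

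Our results are of leading order and come without a rate, whereas [9] gives all orders in the analytic case. We have treated nonnegative weights and droplets bounded by one analytic curve. The biorthogonal polynomials of [2] and sources in the denominator are not covered.

## Appendix

*Part 1: admissible sources.* We work in the microscopic variable. In case (I), take $v=-\sum_ja_j\log(1+|z-\xi_j|^2)$. Then $|v(z)-v(z')|\le M\log(1+|z-z'|)$.

In case (II), we use a form of the atomization of Yulmukhametov [15]. After rescaling, $\sigma_j$ has mass $a_j$ and bounded density, and it is supported in $D(\xi_j,r)$ for a fixed $r$. We have $\log w=\sum_ju_j$, where

$$u_j(z)=a_j\log|z-\xi_j|^2-\int\log|z-\xi|^2d\sigma_j(\xi).$$

The monopole and dipole terms cancel. So for $|z-\xi_j|\ge2r$,

$$|u_j|\le M|z-\xi_j|^{-2},\qquad|\nabla u_j|\le M|z-\xi_j|^{-3}.$$

Let $\chi_j$ be cut-offs equal to $1$ on $D(\xi_j,2r)$ and supported in $D(\xi_j,3r)$. Put $\log w_0=\sum\chi_ju_j$ and $v=-\sum(1-\chi_j)u_j$. Then $\nabla v$ is bounded.

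Let $\delta=|z-z'|\ge2$. The sources within $2\delta$ of $z$ contribute $O(\log\delta)$ to $v(z)-v(z')$. The others contribute $O(1)$, by the gradient bound. Thus again $|v(z)-v(z')|\le M\log(1+|z-z'|)$, and the Hölder condition holds for every $\beta$.

In both cases, and for their superposition, $\log w_0$ is bounded above and has bounded $L^1$ norm on unit discs. Jensen's inequality completes (4).

For square cells, symmetry gives $u_j=O(|z-\xi_j|^{-4})$. So the sum may be extended over the whole lattice, with an error $o(1)$ near $\Gamma$. The full sum is periodic and has the same Laplacian as $\log w_\Lambda$. For a unit cell centred at $0$, its mean is

$$\int u_0=\int|z|^2\,\partial\bar\partial u_0=-\pi\int_{\rm cell}|z|^2=-\frac\pi6 .$$

This value is invariant under dilation.

*Part 2: three standard inequalities.* Let $\varphi$ be subharmonic and locally $C^{1,1}$. Let $C$ be locally in $W^{1,2}$, with $|C|^2e^\varphi=O(|z|^{-2})$. The Carleman–Hörmander inequality [16] is

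$$\int|C|^2e^\varphi\,\partial\bar\partial\varphi\le\int|\bar\partial C|^2e^\varphi.\tag{A1}$$

To prove it, put $u=Ce^{\varphi/2}$ and $\mathsf D=\bar\partial-\frac12\bar\partial\varphi$. For compact support,

$$\|\mathsf Du\|^2=\|\mathsf D^\dagger u\|^2+\int|u|^2\partial\bar\partial\varphi .$$

The decay of $C$ allows the cut-off to be removed.

Next let $\Delta\phi$ be bounded on a disc of fixed radius. There $\phi$ is the real part of a holomorphic function plus a bounded term. In the next two inequalities we may therefore assume $\phi=0$.

The first is of Luecking's type [17]. Let $F$ be holomorphic, let $f=|F|e^{-\phi/2}$, and let $w_0$ satisfy (4). For every $\epsilon>0$,

$$\int_{D(z,\kappa)}f^2\le\epsilon\int_{D(z,2\kappa)}f^2+M_\epsilon\int_{D(z,\kappa)}f^2w_0.\tag{A2}$$

If this failed, there would be functions $F_j$ with left side $1$, bounded in $L^2(D(z,2\kappa))$, and weights $w_{0,j}$ for which the last integral tends to $0$. A normal limit $F\ne0$ and a weak-$*$ limit $w_0\ne0$ would satisfy $Fw_0=0$ almost everywhere on $D(z,\kappa)$. This is impossible.

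The second follows from the Cauchy–Pompeiu formula. For continuous $F$ with locally bounded $\bar\partial F$,

$$|F(z)|^2e^{-\phi(z)}\le M\int_{D(z,1)}|F|^2e^{-\phi}+M\sup_{D(z,1)}|\bar\partial F|^2e^{-\phi}.\tag{A3}$$

We apply it to $P$ with $\phi$, and to $C$ with $-\check\phi$.

*Part 3: the identity (38).* This identity is classical; see [18] for its use in the plasma on a torus. By Abel's theorem, the logarithms of both sides have the same Laplacian in each variable. Only the constant has to be found, and by translation it does not depend on $a$.

Scale $Y$ to $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and put $\tau_2=\mathrm{Im}\,\tau$. The functions

$$\sum_{k\in j/N+\mathbb Z}e^{i\pi N\tau k^2+2\pi iNkz},\qquad0\le j<N,$$

are orthogonal for the weight $e^{-2\pi N(\mathrm{Im}\,z)^2/\tau_2}$, with squared norm $\sqrt{\tau_2/2N}$. The squared pointwise norm of each is $|\eta(N\tau)|^2$ times a translate of $w_{\Lambda'}$, where $\Lambda'=\frac1N\mathbb Z+\tau\mathbb Z$.

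Take $z_k=z+k/N$. The determinant becomes a discrete Fourier determinant times the product of these functions. So the geometric mean over $z$ of the left side of (38) is

$$N^N(2N/\tau_2)^{N/2}|\eta(N\tau)|^{2N}.$$

We also have $\prod_{k=0}^{N-1}W(z+k/N)=w_{\Lambda'}(z)$. Letting $z\to0$ in (17) gives $\prod_{k=1}^{N-1}W(k/N)=N^2|\eta(N\tau)/\eta(\tau)|^4$. So the geometric mean of the right side is

$$c_NN^N|\eta(N\tau)/\eta(\tau)|^{2N}.$$

Hence $c_N=(2N/\tau_2)^{N/2}|\eta(\tau)|^{2N}$. By (17), this is the value in (38).
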